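\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Necessary and sufficient conditions for the existence\\ of optimal stopping times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the problem $v(S)=\esssup_{\theta\ge S}E[\phi(\theta)\,|\,\F_S]$ has a solution.
The reward $\phi$ is any admissible family of non negative random variables indexed by stopping
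times; no regularity and no uniform integrability are assumed. For a finite value, we give necessary
and sufficient conditions for existence from every starting time. When the reward is an optional
process of class $\mathcal D$, they say exactly that the pathwise suprema of Davis and Karatzas are
attained. For one given starting time, existence is decided by a transfinite iteration of Snell
envelopes, completed by a separate criterion where the value is infinite, and we prove that no Borel
criterion exists. We also obtain a converse to the theorem of Kobylanski and Quenez: upper
semicontinuity in expectation is equivalent to existence under every integrable running reward.

\medskip\noindent
\textbf{Keywords:} optimal stopping; Snell envelope; admissible family; Simons' inequality.\\
\textbf{AMS subject classification:} 60G40, 60G07, 03E15.
\end{abstract}

\section*{Introduction}

This paper characterizes the rewards for which an optimal stopping problem in continuous time has a
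solution. We work with families of random variables indexed by stopping times, which include
progressive processes as a special case.

The classical existence theorems, due to Bismut and Skalli (1977) and El Karoui (1981), concern upper
semicontinuous optional processes which are bounded or of class $\mathcal D$. Pennanen and Perkki\"o
(2018) derive them by functional analysis. Kobylanski and Quenez (2012, Theorem 2.9) treat a family
$\phi=(\phi(\theta),\theta\in\T_0)$ with value function
\[
v(S):=\esssup_{\theta\in\T_S}E[\phi(\theta)\,|\,\F_S].
\]
They suppose that $v(0)<\infty$ and that $\phi$ is \emph{upper semicontinuous in expectation} (USCE):
$E[\phi(\theta)]\ge\limsup_nE[\phi(\theta_n)]$ whenever $\theta_n\downarrow\theta$ (right USCE) or
$\theta_n\uparrow\theta$ (left USCE). They prove that the minimal and the maximal optimal stopping
times then exist for each $S$, and are respectively
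\begin{align*}
\theta_*(S)&:=\essinf\{\theta\in\T_S:\ v(\theta)=\phi(\theta)\text{ a.s.}\},\\
\check\theta(S)&:=\esssup\{\theta\in\T_S:\ E[v(\theta)]=E[v(S)]\}.
\end{align*}

Irregular rewards have been studied too. El Karoui (1981) shows that the value is attained in the
larger class of divided stopping times; see also Bank and Besslich (2018). For nonlinear
expectations, the value is described by Grigorova, Imkeller, Ouknine and Quenez (2020), and
optimal rules are studied by Bouhadou, Lamhadoul and Ouknine (2026) and by Elmansouri, Ouknine and
Ouknine (2026). In these works, the existence of an ordinary optimal stopping time is obtained under
semicontinuity assumptions. We know of no earlier condition which is necessary and sufficient for a
general reward. Note that testing the two candidates above does not settle the question: optimal
stopping times may exist for all $S$ while neither $\theta_*(0)$ nor $\check\theta(0)$ is optimal.

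\medskip

Our first result (Theorem \ref{thm.all}) is that, if $v(0)<\infty$, optimal stopping times exist for
every $S$ if and only if the two following conditions hold for every $S$:
\begin{itemize}
\item[(R)] $v(S)=\phi(S)$ a.s. on $\{\check\theta(S)=S\}$;
\item[(L)] $\sup_{\theta\in\T_S}E\big[\phi(\theta)\one_{\{v(\theta)=\phi(\theta)\}}\big]=E[v(S)]$.
\end{itemize}
They replace right and left semicontinuity. We also give an equivalent condition which involves
$\phi$ only. For an optional process of class $\mathcal D$, the criterion takes a pathwise form
(Theorem \ref{thm.path}). If $M$ is the martingale part of the Snell envelope, then \emph{optimal
stopping times exist for every $S$ if and only if almost every path of $\phi-M$ attains its maximum
on every interval $[s,T]$.}

\medskip

The problem at one given time $S$ is of a different nature. We remove from the reward the stopping
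opportunities which the optimality criterion excludes, we compute the Snell envelope again, and we
iterate. This procedure stabilizes at a countable ordinal, and an optimal stopping time exists if and
only if the value has not decreased (Theorem \ref{thm.core}). Theorem \ref{thm.inf} deals with the
event $\{v(S)=\infty\}$, so that no integrability assumption remains.

One would prefer an explicit test, as in discrete time, where the first contact time is optimal as
soon as some stopping time is (see Chow, Robbins and Siegmund (1971)). We prove that there is none.
Already for bounded rewards on a fixed filtered space, the set of solvable problems is not Borel, and
the number of steps in the procedure has no countable bound (Theorem \ref{thm.sharp}).

\medskip

Finally, we identify the exact meaning of the USCE assumption (Theorem \ref{thm.converse}). It holds
if and only if the problem at time $0$ has a solution after the addition of any integrable running
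reward. This is an analogue for stopping times of James' theorem on weak compactness, and the proof
uses the inequality of Simons (1972). It shows in passing that a USCE reward with $v(0)<\infty$ is
uniformly integrable, which the rewards covered by Theorem \ref{thm.all} need not be.

\medskip

Throughout, $T\in\,]0,\infty[$ and $(\Omega,\F,(\F_t)_{0\le t\le T},P)$ satisfies the usual
conditions, with $\F_0$ trivial. We write $\T_0$ for the set of $[0,T]$-valued stopping times and
$\T_S:=\{\theta\in\T_0:\theta\ge S\}$. Relations between random variables or events are understood
almost surely. For $A\in\F_\theta$, we put $\theta_A:=\theta\one_A+T\one_{A^c}\in\T_0$. A family
$\phi$ is \emph{admissible} if each $\phi(\theta)$ is non negative and $\F_\theta$-measurable, and if
$\phi(\theta)=\phi(\theta')$ on $\{\theta=\theta'\}$. A time $\theta\in\T_S$ is \emph{optimal for
$v(S)$} if $v(S)=E[\phi(\theta)\,|\,\F_S]$. The reward $\phi$ is always admissible and, except in
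Subsection \ref{sec.inf}, we suppose that $v(0)<\infty$.

\section{First properties}

We use the following facts, which hold without regularity (Kobylanski and Quenez (2012), Section 1).
The family $v$ is admissible, $v\ge\phi$, $v(T)=\phi(T)$, and $E[v(\tau)\,|\,\F_\sigma]\le v(\sigma)$
if $\sigma\le\tau$. Moreover,
\[
V(S):=E[v(S)]=\sup_{\theta\in\T_S}E[\phi(\theta)].
\]
Introduce the \emph{contact event}, the \emph{contact reward} and the \emph{loss}:
\[
C(\theta):=\{v(\theta)=\phi(\theta)\},\qquad \psi(\theta):=\phi(\theta)\one_{C(\theta)},\qquad
\ell_S(\theta):=V(S)-V(\theta).
\]
The family $\psi$ is admissible. We call $\theta$ a \emph{contact time} if $P(C(\theta))=1$. Put
\[
\A_S:=\{\theta\in\T_S:\ \ell_S(\theta)=0\},
\]
so that $\check\theta(S)=\esssup\A_S$. The elements of $\A_S$ correspond to the thrifty strategies of
Dubins and Savage (1965). The \emph{optimality criterion} states that $\theta\in\T_S$ is optimal for
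$v(S)$ if and only if $E[\phi(\theta)]=V(S)$, and also if and only if $\theta$ is a contact time
belonging to $\A_S$.

On $\T_S$, the loss is non negative and non decreasing. By admissibility,
$v(\sigma\vee\tau)+v(\sigma\wedge\tau)=v(\sigma)+v(\tau)$, whence
\begin{equation}\label{eq.sub}
\ell_S(\sigma\vee\tau)\le\ell_S(\sigma)+\ell_S(\tau),\qquad\sigma,\tau\in\T_S.
\end{equation}
Thus $\A_S$ is stable under pairwise maximization. If $\sigma\in\A_S$, then
$\sigma\wedge\tau\in\A_S$ for all $\tau\in\T_S$, and $\A_\sigma=\A_S\cap\T_\sigma$.

\begin{lemma}\label{lem.rho}
Let $S\in\T_0$. There is a sequence $(\rho_n)$ in $\A_S$ such that $\rho_n\uparrow\check\theta(S)$
and such that the event
\[
N_S(\theta):=\bigcup_n\{\theta\le\rho_n\}
\]
contains $\{\theta\le\sigma\}$ for all $\theta\in\T_0$ and $\sigma\in\A_S$. Moreover, if $B_S$ is the
essential supremum of the events $\{\sigma=\check\theta(S)\}$, $\sigma\in\A_S$, then
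\begin{equation}\label{eq.N}
N_S(\theta)=\{\theta<\check\theta(S)\}\cup\big(\{\theta=\check\theta(S)\}\cap B_S\big).
\end{equation}
\end{lemma}

\begin{proof}
Choose $(\rho'_n)$ and $(\rho''_n)$ in $\A_S$ with $\sup_n\rho'_n=\check\theta(S)$ and
$\bigcup_n\{\rho''_n=\check\theta(S)\}=B_S$. Put $\rho_n:=\max_{k\le n}(\rho'_k\vee\rho''_k)\in\A_S$.
Then $\bigcup_n\{\rho_n=\check\theta(S)\}=B_S$, which gives \eqref{eq.N}. The right-hand side of
\eqref{eq.N} contains $\{\theta\le\sigma\}$ for each $\sigma\in\A_S$.
\end{proof}

Note that $N_S(\theta)\in\F_\theta$ and that the family $(\one_{N_S(\theta)},\theta\in\T_0)$ is
admissible. The next lemma says that times with a small loss rarely go where times with no loss
cannot go.

\begin{lemma}\label{lem.BC}
Let $S,\rho\in\T_0$ and let $(\tau_k)$ be a sequence in $\T_S$ with $\ell_S(\tau_k)\to0$. Put
$D_k:=\{\tau_k\ge\rho\}\setminus N_S(\rho)$. Then $E[v(\tau_k)\one_{D_k}]\to0$.
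\end{lemma}

\begin{proof}
Since $D_k\in\F_\rho$ and $\tau_k\ge\rho$ on $D_k$, we have
$E[v(\tau_k)\one_{D_k}]\le E[v(\rho)\one_{D_k}]$. It is thus enough to prove that $P(D_k)\to0$.

Suppose not. Along a subsequence, $\ell_S(\tau_k)\le2^{-k}$ and $P(D_k)\ge2\eta>0$ for all $k\ge1$.
The event $D:=\limsup_kD_k$ has probability at least $2\eta$ and is disjoint from $N_S(\rho)$. Choose
$m_k\ge k$ with $P(D\setminus\bigcup_{j=k}^{m_k}D_j)\le\eta2^{-k}$, and put
\[
\sigma:=\inf_{k\ge1}\ (\tau_k\vee\dots\vee\tau_{m_k})\in\T_S.
\]
By \eqref{eq.sub}, $\ell_S(\sigma)\le2^{1-k}$ for all $k$, so $\sigma\in\A_S$. By construction,
$\sigma\ge\rho$ on a subset of $D$ of probability at least $\eta$. This contradicts the inclusion
$\{\rho\le\sigma\}\subset N_S(\rho)$.
\end{proof}

\begin{lemma}\label{lem.exh}
Let $S\in\T_0$ and suppose that
\begin{equation}\label{eq.exh}
\sup_{\theta\in\A_\sigma}E[\psi(\theta)]=V(\sigma)\quad\text{for every }\sigma\in\A_S.
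\end{equation}
Then, for each $\sigma\in\A_S$, there is a stopping time $\theta\ge\sigma$ which is optimal for
$v(S)$.
\end{lemma}

\begin{proof}
Put $\sigma_0:=\sigma$. By \eqref{eq.exh}, we can choose successively
$\sigma_n\in\A_{\sigma_{n-1}}\subset\A_S$ such that
\[
E[v(\sigma_n)\one_{C(\sigma_n)^c}]=V(\sigma_n)-E[\psi(\sigma_n)]\le1/n.
\]
Let $\theta:=\inf_{n\ge1}(\sigma_n)_{C(\sigma_n)}$ and $U_n:=\bigcup_{k=1}^nC(\sigma_k)$. On $U_n$,
the time $\theta$ is the first $\sigma_k$ at which there is contact, so $\theta\le\sigma_n$ and
$v(\theta)=\phi(\theta)$. Outside $U_n$, we have $\theta\ge\sigma_n$. As
$\theta\wedge\sigma_n\in\A_S$,
\[
V(S)=E[\phi(\theta)\one_{U_n}]+E[v(\sigma_n)\one_{U_n^c}]\le E[\phi(\theta)]+1/n.
\]
Letting $n\to\infty$ shows that $\theta$ is optimal.
\end{proof}

\section{Optimal stopping times from every starting time}

In this section, ``(R) holds'' and ``(L) holds'' mean that the conditions of the Introduction are
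satisfied for every $S\in\T_0$. Kobylanski and Quenez (2012, Section 3) derive a property of type
(R) from right upper semicontinuity.

\subsection{Existence of epsilon-optimal stopping times with no loss}

\begin{proposition}\label{prop.eps}
Condition {\rm(R)} holds if and only if $\sup_{\theta\in\A_S}E[\phi(\theta)]=V(S)$ for every $S$. If
{\rm(R)} and {\rm(L)} hold, then $\sup_{\theta\in\A_S}E[\psi(\theta)]=V(S)$ for every $S$.
\end{proposition}

\begin{proof}
Each $\theta\in\A_S$ is equal to $S$ on $\{\check\theta(S)=S\}$. Hence
\[
E\big[(v(S)-\phi(S))\one_{\{\check\theta(S)=S\}}\big]\le E[v(\theta)-\phi(\theta)]
=V(S)-E[\phi(\theta)],
\]
which proves the ``if'' part.

Suppose now that (R) holds. We prove the two remaining assertions together, with $\chi:=\phi$ for the
first and $\chi:=\psi$ for the second. Fix $S$ and write $\check\theta$ for $\check\theta(S)$. In both
cases there is a sequence $(\tau_k)$ in $\T_S$ with $E[\chi(\tau_k)]\to V(S)$. Since $\chi\le v$,
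\[
\ell_S(\tau_k)\to0\qquad\text{and}\qquad E[v(\tau_k)-\chi(\tau_k)]\to0.
\]
Let $(\rho_n)$ be given by Lemma \ref{lem.rho}. As $\A_{\rho_n}\subset\A_S$, we have
$\rho_n\le\check\theta(\rho_n)\le\check\theta$. Condition (R) at time $\rho_n$ thus gives
$v(\rho_n)=\chi(\rho_n)$ on $\{\rho_n=\check\theta\}$.

Fix $k$ and put $G_n:=\{\rho_n<\tau_k\wedge\check\theta\}\in\F_{\rho_n}$. The time
$\theta:=\tau_k\wedge\rho_n$ belongs to $\A_S$, and
\[
V(S)-E[\chi(\theta)]=E[v(\theta)-\chi(\theta)]\le E[v(\tau_k)-\chi(\tau_k)]+E[v(\rho_n)\one_{G_n}].
\]
The time $\theta':=\tau_k\wedge(\rho_n)_{G_n}$ is in $\T_S$, so
\[
E[(v(\rho_n)-v(\tau_k))\one_{G_n}]=V(\theta')-V(\tau_k)\le\ell_S(\tau_k).
\]
As $n\to\infty$, the events $G_n$ decrease to $D_k:=\{\tau_k\ge\check\theta\}\setminus B_S$.
Therefore
\[
V(S)-\sup_{\theta\in\A_S}E[\chi(\theta)]\le
E[v(\tau_k)-\chi(\tau_k)]+\ell_S(\tau_k)+E[v(\tau_k)\one_{D_k}].
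\]
Since $B_S=N_S(\check\theta)$, Lemma \ref{lem.BC} shows that the right-hand side tends to $0$.
\end{proof}

\subsection{Existence result}

\begin{definition}
The family $\phi$ is \emph{transfer USCE} if, for every monotone sequence $(\theta_n)$ in $\T_0$,
there is a stopping time $\tau\in\T_0$ such that
\[
\tau\ge\inf_n\theta_n\qquad\text{and}\qquad E[\phi(\tau)]\ge\limsup_nE[\phi(\theta_n)].
\]
\end{definition}

The USCE property is the case where one can always take $\tau=\lim_n\theta_n$. The name comes from
the transfer continuity of Tian and Zhou (1995), which characterizes the attainment of a maximum on a
compact set. The USCE property itself is the sequential form of the order semicontinuity used on
lattices by Milgrom and Shannon (1994).

\begin{theorem}\label{thm.all}\emph{(Existence from every starting time)}
Let $\phi$ be an admissible family with $v(0)<\infty$. The following assertions are equivalent.
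\begin{enumerate}
\item For each $S\in\T_0$, there is an optimal stopping time for $v(S)$.
\item Conditions {\rm(R)} and {\rm(L)} hold.
\item The family $\phi$ is transfer USCE.
\end{enumerate}
\end{theorem}

The proof requires one more lemma.

\begin{lemma}\label{lem.R}
If $\phi$ is transfer USCE, then {\rm(R)} holds.
\end{lemma}

\begin{proof}
Fix $S$ and let $A:=\{\check\theta(S)=S\}\setminus C(S)\in\F_S$. We must show that $P(A)=0$. Note that
$A\subset\{S<T\}$. If $\sigma\in\A_{S_A}$, then $\sigma\one_A+S\one_{A^c}\in\A_S$, so $\sigma=S$ on
$A$. Replacing $S$ by $S_A$, we may therefore suppose that $\A_S=\{S\}$, that $S=T$ on $A^c$, and
that $v(S)>\phi(S)$ on $A$.

\emph{Step 1.} Let $\rho\in\T_S$ be such that $\rho>S$ on $A$, and let $\varepsilon>0$. We construct
$\rho'\in\T_S$ with $\rho'\le\rho$, $\rho'>S$ on $A$ and $E[\phi(\rho')]\ge V(S)-\varepsilon$.

Take $(\tau_k)$ in $\T_S$ with $E[\phi(\tau_k)]\to V(S)$, and put
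\[
D_k:=A\cap\{\tau_k\ge\rho\},\qquad D'_k:=A\cap\{\tau_k=S\}.
\]
Here $N_S(\rho)=A^c$, so $E[\phi(\tau_k)\one_{D_k}]\to0$ by Lemma \ref{lem.BC}. Next,
\[
E[(v(S)-\phi(S))\one_{D'_k}]\le E[v(\tau_k)-\phi(\tau_k)]\to0.
\]
As $v(S)>\phi(S)$ on $A$, we get $P(D'_k)\to0$, and thus
$E[\phi(\tau_k)\one_{D'_k}]=E[\phi(S)\one_{D'_k}]\to0$. The time
$\rho':=\rho\wedge(\tau_k)_{\{\tau_k>S\}}$ exceeds $S$ on $A$ and is equal to $\tau_k$ outside
$D_k\cup D'_k$. It has the required properties when $k$ is large.

\emph{Step 2.} Starting from $\rho=T$ and iterating Step 1, we obtain a non increasing sequence
$(\theta_n)$ in $\T_S$ with $E[\phi(\theta_n)]\to V(S)$. By assumption, some $\tau\in\T_S$ satisfies
$E[\phi(\tau)]\ge V(S)$. This $\tau$ is optimal, so it is a contact time and belongs to $\A_S=\{S\}$.
Hence $P(A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.all}]
Suppose 1). An optimal time for $v(S)$ is a contact time in $\A_S$, which gives (R) and (L). Given a
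monotone sequence $(\theta_n)$, an optimal time for $v(\inf_n\theta_n)$ can serve as $\tau$. So 2)
and 3) hold.

Suppose 2). Proposition \ref{prop.eps} gives \eqref{eq.exh} for every $S$, and Lemma \ref{lem.exh}
gives 1).

Suppose 3) and fix $S$. By Lemma \ref{lem.R} and Proposition \ref{prop.eps}, we can start from
$\theta_0:=S$ and choose successively $\theta_n\in\A_{\theta_{n-1}}$ with
$E[\phi(\theta_n)]\ge V(\theta_{n-1})-1/n=V(S)-1/n$. This sequence is non decreasing. Hence some
$\tau\in\T_S$ satisfies $E[\phi(\tau)]\ge V(S)$, and 1) holds.
\end{proof}

\begin{remark}
Neither of (R) and (L) implies the other. The reward $(T-t)\one_{\{t>0\}}$ satisfies (L) only, and
the reward $t\one_{\{t<T\}}$ satisfies (R) only. A non negative strict local martingale satisfies
both and is not of class $\mathcal D$.
\end{remark}

\begin{remark}
The sign restriction is harmless. Let $\phi$ be a signed family of integrable random variables with
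$\sup_\theta E[\phi(\theta)]<\infty$. Put $m(\theta):=E[\phi(T)\,|\,\F_\theta]$ and
$\tilde\phi:=(\phi-m)^+$. With $A:=\{\phi(\theta)\ge m(\theta)\}$, we have
$E[\tilde\phi(\theta)]+E[\phi(T)]=E[\phi(\theta_A)]\ge E[\phi(\theta)]$. Thus, at each $S$, the
problems for $\phi$ and $\tilde\phi$ are both solvable or both unsolvable.
\end{remark}

\subsection{Minimal and maximal optimal stopping times}

\begin{corollary}\label{cor.ext}
Suppose that the assertions of Theorem \ref{thm.all} hold. Then the optimal stopping times for $v(S)$
form a lattice with essential infimum $\theta_*(S)$ and essential supremum $\check\theta(S)$. The
time $\theta_*(S)$ is optimal if $\phi$ is right USCE, and $\check\theta(S)$ is optimal if $\phi$ is
left USCE.
\end{corollary}

\begin{proof}
The contact times and $\A_S$ are both lattices, and so is their intersection. If $\tau$ is optimal
and $\theta\in\T_S$ is a contact time, then $\tau\wedge\theta$ is optimal. If $\sigma\in\A_S$, an
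optimal time for $v(\sigma)$ is optimal for $v(S)$. This identifies the two bounds. They are monotone
limits of optimal times, which gives the last assertion.
\end{proof}

For a USCE reward we recover the results of Kobylanski and Quenez quoted in the Introduction. We can
also state the exact hypothesis under which their formula for the minimal optimal time is valid.

\begin{proposition}
The time $\theta_*(S)$ is optimal for $v(S)$ for every $S$ if and only if {\rm(L)} holds and every
non increasing limit of contact times is a contact time.
\end{proposition}

\begin{proof}
Suppose that $\theta_*(S)$ is always optimal. Then (L) holds. If contact times $\theta_n$ decrease to
$\theta$, then $\theta=\theta_*(\theta)$ is optimal for $v(\theta)$, hence is a contact time.

Conversely, $\theta_*(S)$ is a non increasing limit of contact times, hence is a contact time. For
each $\tau\in\T_S$, the time $\tau_{C(\tau)}$ is a contact time, so it is at least $\theta_*(S)$.
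Thus $E[\phi(\theta_*(S))]=V(\theta_*(S))\ge V(\tau_{C(\tau)})\ge E[\psi(\tau)]$, and we conclude by
(L).
\end{proof}

\section{Optimal stopping times from a given starting time}

The stopping time $S$ is now fixed.

\subsection{The reduced reward}

An optimal time $\theta$ must satisfy $C(\theta)\cap N_S(\theta)=\Omega$. This leads us to define the
admissible family
\[
\Delta_S\phi(\theta):=\phi(\theta)\one_{C(\theta)\cap N_S(\theta)},\qquad\theta\in\T_0.
\]
The operator $\Delta_S$ can be applied again, the events $C$ and $N_S$ being then computed from the
new reward. For countable ordinals $\alpha$, put
\[
\phi^0:=\phi,\qquad\phi^{\alpha+1}:=\Delta_S\phi^\alpha,\qquad
\phi^\alpha:=\inf_{\beta<\alpha}\phi^\beta\ \text{ if $\alpha$ is a limit ordinal.}
\]
These families are admissible and decrease with $\alpha$. The objects associated with $\phi^\alpha$
carry the superscript $\alpha$. Transfinite iterations are familiar in gambling theory, where they
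serve to study the value function; see for instance Maitra, Purves and Sudderth (1990).

\begin{theorem}\label{thm.core}\emph{(Existence from a given starting time)}
Let $\phi$ be an admissible family with $v(0)<\infty$. There is a countable ordinal $\kappa$ such that
$\phi^\alpha=\phi^\kappa$ for all $\alpha\ge\kappa$. An optimal stopping time for $v(S)$ exists if and
only if
\[
V^\kappa(S)=V(S).
\]
In that case, $\phi$ and $\phi^\kappa$ have the same optimal stopping times at $S$, and the essential
supremum of these times is $\check\theta^\kappa(S)$.
\end{theorem}

\begin{lemma}\label{lem.delta}
For each $\sigma\in\A_S$, we have
$\sup_{\theta\in\T_\sigma}E[\Delta_S\phi(\theta)]=\sup_{\theta\in\A_\sigma}E[\psi(\theta)]$.
\end{lemma}

\begin{proof}
If $\theta\in\A_\sigma$, then $N_S(\theta)=\Omega$ and $\Delta_S\phi(\theta)=\psi(\theta)$. If
$\theta\in\T_\sigma$, then $\theta_n:=\theta\wedge(\rho_n\vee\sigma)$ belongs to $\A_\sigma$, and
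$E[\psi(\theta_n)]\ge E[\psi(\theta)\one_{\{\theta\le\rho_n\}}]\uparrow E[\Delta_S\phi(\theta)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.core}]
\emph{Step 1: stabilization.} A non increasing real function on the set of countable ordinals is
eventually constant. So $V^\alpha(S)$ is constant from some ordinal on. From there on, the sets
$\A_S^\alpha$ are non increasing, because the families $v^\alpha$ are. Considering
$E[\check\theta^\alpha(S)]$, we see that $\check\theta^\alpha(S)$ is eventually constant. After that,
the events $B_S^\alpha$ are non increasing, hence eventually constant too. By \eqref{eq.N}, there is
$\alpha$ with $N_S^{\alpha+1}(\theta)=N_S^\alpha(\theta)$ for all $\theta$.

The event $\{\phi^{\alpha+1}(\theta)>0\}$ is contained in $N_S^\alpha(\theta)$, and on it we have
\[
\phi^{\alpha+1}(\theta)=v^\alpha(\theta)\ge v^{\alpha+1}(\theta)\ge\phi^{\alpha+1}(\theta).
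\]
It is therefore contained in $C^{\alpha+1}(\theta)\cap N_S^{\alpha+1}(\theta)$. Thus
$\phi^{\alpha+2}=\phi^{\alpha+1}$, and we take $\kappa:=\alpha+1$.

\emph{Step 2: necessity.} Let $\theta$ be optimal for $v(S)$. If $\phi^\alpha(\theta)=\phi(\theta)$,
then $V^\alpha(S)=V(S)$ and $\theta$ is optimal for $v^\alpha(S)$. By the optimality criterion,
$\phi^{\alpha+1}(\theta)=\phi(\theta)$. The equality also passes to limit ordinals. By induction,
$V^\kappa(S)=V(S)$ and $\theta$ is optimal for $v^\kappa(S)$.

\emph{Step 3: sufficiency.} Since $\Delta_S\phi^\kappa=\phi^\kappa$, Lemma \ref{lem.delta} shows that
$\phi^\kappa$ satisfies \eqref{eq.exh}. By Lemma \ref{lem.exh}, it has optimal times at $S$, and their
essential supremum is $\check\theta^\kappa(S)$. If $V^\kappa(S)=V(S)$, these times are optimal for
$v(S)$, because $\phi^\kappa\le\phi$.
\end{proof}

\begin{remark}
By Lemmas \ref{lem.delta} and \ref{lem.exh}, optimal times exist for every $S$ as soon as, for every
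$S$, the first step does not lower the value. We shall see that no bounded number of steps suffices
for a single $S$.
\end{remark}

\subsection{The case of an infinite value}\label{sec.inf}

Here we drop the assumption $v(0)<\infty$, and write $E_S$ for $E[\,\cdot\,|\,\F_S]$. We shall
often \emph{glue}: if $(G_j)$ is a countable $\F_S$-measurable partition, $\theta_j\in\T_S$ and
$A_j\in\F_{\theta_j}$, then $\theta:=\sum_j\theta_j\one_{G_j}\in\T_S$ and
$\bigcup_j(A_j\cap G_j)\in\F_\theta$.

By gluing, there is a largest event of $\F_S$ on which $P(\phi(\theta)=\infty\,|\,\F_S)>0$ for some
$\theta\in\T_S$. The problem is solved on that event. We may thus suppose that $\phi$ is real valued.

\begin{definition}
Let $G\in\F_S$. An admissible family $\chi$ is \emph{$k$-divisible on $G$} if there are
$\theta\in\T_S$ and disjoint events $A_1,\dots,A_k\in\F_\theta$ such that
$E_S[\chi(\theta)\one_{A_i}]\ge1$ on $G$ for each $i$. It is \emph{divisible on $G$} if this holds
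for every $k$.
\end{definition}

\begin{theorem}\label{thm.inf}
Let $\phi$ be a real valued admissible family. There is an optimal stopping time for $v(S)$ if and
only if $\phi$ is divisible on $\{v(S)=\infty\}$ and the reward
\[
\tilde\phi(\theta):=\frac{\phi(\theta)}{1+v(S)}\,\one_{\{\theta\ge S,\ v(S)<\infty\}},
\]
whose value at time $0$ is at most $1$, satisfies the criterion of Theorem \ref{thm.core} at $S$.
\end{theorem}

The proof is a gliding hump argument, as in Nikodym's boundedness theorem. For martingales, a related
result is due to Dubins and Freedman (1966). By gluing, there is a largest event $\Gamma_k(\chi)$ on
which $\chi$ is $k$-divisible. These events decrease with $k$. Put
$\Gamma(\chi):=\bigcap_k\Gamma_k(\chi)$.

\begin{lemma}\label{lem.prime}
If $\chi\le\chi'+\chi''$, then $\Gamma(\chi)\subset\Gamma(\chi')\cup\Gamma(\chi'')$.
\end{lemma}

\begin{proof}
Take $\theta$ and $4k$ events as in the definition, for $\chi$ on $\Gamma(\chi)$. At almost every
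point of $\Gamma(\chi)$, either $2k$ of these events satisfy $E_S[\chi'(\theta)\one_{A_i}]\ge1/2$, or
$2k$ of them satisfy the same inequality for $\chi''$. Grouping them in pairs and gluing, we get
$\Gamma(\chi)\subset\Gamma_k(\chi')\cup\Gamma_k(\chi'')$. Now let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.inf}]
A time $\theta\in\T_S$ satisfies $E_S[\phi(\theta)]=v(S)$ on $\{v(S)<\infty\}$ if and only if it is
optimal for $\tilde\phi$ at $S$. By gluing, it remains to prove the following for $G\in\F_S$: some
$\theta\in\T_S$ satisfies $E_S[\phi(\theta)]=\infty$ on $G$ if and only if $\phi$ is divisible on
$G$.

Suppose that $\theta$ exists. Put $a_0:=0$ and, on $G$, let $a_i$ be the least integer $a$ such that
$E_S[\phi(\theta)\one_{\{a_{i-1}\le\phi(\theta)<a\}}]\ge1$. It is finite and $\F_S$-measurable. The
events $G\cap\{a_{i-1}\le\phi(\theta)<a_i\}$ show that $\phi$ is divisible on $G$.

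Conversely, let $\phi$ be divisible on $G$. Remove from $G$ the largest event on which some
$E_S[\phi(\theta)]$ is infinite. We may then suppose that $E_S[\phi(\theta)]<\infty$ on $G$ for all
$\theta\in\T_S$, and we must show that $P(G)=0$. Starting from $\chi_0:=\phi$, we construct for
$n\ge1$ a time $\theta_n\in\T_S$, an event $A_n\in\F_{\theta_n}$ and a family $\chi_n$ divisible on
$G$, such that
\begin{itemize}
\item[(i)] $E_S[\chi_{n-1}(\theta_n)\one_{A_n}]\ge1$ on $G$, and $\chi_{n-1}(\theta_n)>0$ on $A_n$;
\item[(ii)] $E_S[\phi(\theta_m)\one_{A_n}]\le2^{-n}$ on $G$, for $1\le m<n$;
\item[(iii)] $\chi_n(\theta)=\chi_{n-1}(\theta)\big(1-\one_{A_n\cap\{\theta_n\le\theta\}}\big)$ for
all $\theta$.
\end{itemize}
Let $Z:=\sum_{m<n}\phi(\theta_m)$. On $\{E_S[Z]\le j\}$, among any $2^nj+2$ disjoint events, at least
two satisfy $E_S[Z\one_A]\le2^{-n}$. By the divisibility of $\chi_{n-1}$ and by gluing, we obtain
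$\theta_n$ and two disjoint events $A',A''\in\F_{\theta_n}$ which both satisfy (i) and (ii); for the
second part of (i), intersect them with $\{\chi_{n-1}(\theta_n)>0\}$. Let $\chi'$ and $\chi''$ be
defined by (iii) with $A'$ and $A''$. Then $\chi_{n-1}\le\chi'+\chi''$. By Lemma \ref{lem.prime}, the
event $A_n:=(A'\cap\Gamma(\chi'))\cup(A''\setminus\Gamma(\chi'))$ makes $\chi_n$ divisible on $G$.

By (i) and (iii), $\theta_n<\theta_m$ on $A_m\cap A_n$ if $m<n$. Hence
$\theta:=\inf_n(\theta_n)_{A_n}$ is equal to $\theta_n$ on $A_n^*:=A_n\setminus\bigcup_{j>n}A_j$. The
events $A_n^*$ are disjoint, and (i) and (ii) give
\[
E_S[\phi(\theta)\one_{A_n^*}]\ge1-\sum_{j>n}2^{-j}\ge1/2\quad\text{on }G.
\]
So $E_S[\phi(\theta)]=\infty$ on $G$, and $P(G)=0$.
\end{proof}

\subsection{There is no Borel criterion}\label{sec.ex}

Let $T=1$ and $Q:=\mathbb Q\cap\,]0,1[$. Let $(\xi_q)_{q\in Q}$ be independent and uniform on
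$\{0,1\}$, and let $(\F_t)$ be the usual augmentation of the filtration $\sigma(\xi_q,\ q\le t)$. By
the zero-one law, $\F_0$ is trivial. For $D\subset Q$, consider the optional process with values in
$[0,1]$
\[
\phi^D_t:=\begin{cases}
1&\text{if $t\in D$ and $\xi_t=1$,}\\
t\,\one_{\{t<1\}}&\text{otherwise.}
\end{cases}
\]
Whatever $D$ is, the value function is $v(\theta)=\one_{\{\theta<1\}}$. Thus $\theta$ is optimal for
$v(0)$ if and only if $\theta\in D$ and $\xi_\theta=1$ almost surely.

\begin{theorem}\label{thm.sharp}
\begin{enumerate}
\item The reward $\phi^D$ has an optimal stopping time at $0$ if and only if $D$ contains a strictly
increasing infinite sequence. The set of these $D$ is a complete analytic subset of $\{0,1\}^Q$. In
particular, it is not Borel.
\item For each countable ordinal $\alpha$, there is $D$ such that $V^\alpha(0)=V(0)$ although there is
no optimal stopping time for $v(0)$.
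\end{enumerate}
\end{theorem}

\begin{proof}
If $(q_n)$ is strictly increasing in $D$, the first $q_n$ with $\xi_{q_n}=1$ is optimal. Suppose that
$D$ contains no such sequence and that $\theta$ is optimal. The non empty set
$\{r\in D:P(\theta=r)>0\}$ then has a largest element $q$. The event $\{\theta=q\}=\{\theta<q\}^c$
belongs to $\bigvee_{s<q}\F_s$, which is independent of $\xi_q$. Hence $P(\theta=q,\ \xi_q=0)>0$, a
contradiction. The subsets of $\mathbb Q$ which are not well ordered form a complete analytic set, by
the theorem of Lusin and Sierpi\'nski (see Kechris (1995), Section 27). Reversing the order gives 1).

For 2), write $\omega$ for the first infinite ordinal and take
$D=\{q_\gamma:\gamma<\omega(\alpha+1)\}$, with $q_\gamma$ strictly decreasing in $\gamma$. By 1),
there is no optimal time. Let $\phi^\beta$ be the iterates of $\phi^D$ for $S=0$. We show by
induction on $\beta\le\alpha$ that
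\begin{equation}\label{eq.rank}
\phi^\beta(q_\gamma)=1\ \text{ on }\{\xi_{q_\gamma}=1\},\qquad\text{for all }\gamma\ge\omega\beta.
\end{equation}
The case $\beta=0$ and the limit case are clear. Suppose \eqref{eq.rank}. Stop at the earliest of
the $k$ times $q_{\omega\beta+j}$, $0\le j<k$, at which $\xi=1$, or at time $1$ if there is none. For
$\phi^\beta$, the expected reward is at least $1-2^{-k}$. Since $\phi^\beta\le1$, it follows that
$V^\beta(0)=1$ and that $v^\beta(q_\gamma)=1$ for all $\gamma\ge\omega(\beta+1)$. For these $\gamma$,
we thus have $q_\gamma\in\A_0^\beta$ and $\{\xi_{q_\gamma}=1\}\subset C^\beta(q_\gamma)$. This is
\eqref{eq.rank} for $\beta+1$. The same argument with $\beta=\alpha$ gives $V^\alpha(0)=1$.
\end{proof}

\begin{remark}
Take $D=Q$. For each $S$, the first time of the form $1-1/n>S$ at which $\xi=1$ is optimal on
$\{S<1\}$, so the assertions of Theorem \ref{thm.all} hold. But $\theta_*(0)=0$ and
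$\check\theta(0)=1$, and the reward vanishes at both times. There is thus neither a minimal nor a
maximal optimal stopping time, and $\phi^Q$ is neither right nor left USCE.
\end{remark}

\section{Upper semicontinuity and stability of existence}

Let $\mathcal G$ be the set of progressive processes $g$ with $E\int_0^T|g_t|\,dt<\infty$. For
$g\in\mathcal G$, put
\[
F_g(\theta):=E\Big[\phi(\theta)+\int_0^\theta g_t\,dt\Big],\qquad\theta\in\T_0.
\]

\begin{theorem}\label{thm.converse}\emph{(Converse of the existence theorem)}
Let $\phi$ be an admissible family with $v(0)<\infty$. The following assertions are equivalent.
\begin{enumerate}
\item The family $\phi$ is USCE.
\item For every $g\in\mathcal G$, the function $F_g$ attains its supremum on $\T_0$.
\item The family $\phi$ is uniformly integrable, and $E[\phi(\theta)]\ge\limsup_mE[\phi(\theta_m)]$
whenever $\theta_m\to\theta$ in probability.
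\end{enumerate}
\end{theorem}

We recall the inequality of Simons (1972).

\begin{lemma}\label{lem.simons}
Let $(f_n)$ be a uniformly bounded sequence of real functions on a set $X$, and let $Y\subset X$.
Suppose that, whenever $\lambda_n\ge0$ and $\sum_n\lambda_n=1$, the function $\sum_n\lambda_nf_n$
attains its supremum over $X$ at a point of $Y$. Then
\[
\sup_{y\in Y}\limsup_nf_n(y)\ \ge\ \inf\Big\{\sup_Xf:\ f\text{ is a finite convex combination of
the }f_n\Big\}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm.converse}]
Clearly 3) implies 1). Suppose 1) and let $g\in\mathcal G$. The family
\[
\phi(\theta)+\int_0^\theta g_t\,dt+E\Big[\int_0^T|g_t|\,dt\,\Big|\,\F_\theta\Big]
\]
is admissible and USCE, and its expectation differs from $F_g(\theta)$ by a constant. Theorem
\ref{thm.all} gives 2).

Suppose now 2). Let $Y$ be the set of times which maximize $F_g$ for some $g\in\mathcal G$. If
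$(g^n)$ is bounded in $L^1(dt\otimes P)$, then $\sum_n\lambda_nF_{g^n}=F_g$ with
$g:=\sum_n\lambda_ng^n\in\mathcal G$. So Lemma \ref{lem.simons} applies with $X=\T_0$ to the
functions $F_{g^n}+c_n$, for any bounded sequence of constants $(c_n)$.

\emph{Step 1: uniform integrability.} Suppose that it fails. Since $\phi(T)$ is integrable, there are
$\delta>0$ and times $\tau_n$ such that the events $A_n:=\{\phi(\tau_n)>n,\ \tau_n<T\}$ satisfy
$E[\phi(\tau_n)\one_{A_n}]\ge\delta$ for all large $n$. We discard the other $n$. Note that
$P(A_n)\le v(0)/n$.

Let $\sigma\in Y$ maximize $F_g$. Comparing $\sigma$ with $\sigma\wedge(\tau_n)_{A_n}$, we get
\begin{equation}\label{eq.ui}
E\big[\phi(\tau_n)\one_{A_n\cap\{\tau_n<\sigma\}}\big]\le
E\Big[\Big(\phi(\sigma)+\int_0^T|g_t|\,dt\Big)\one_{A_n}\Big]\longrightarrow0.
\end{equation}
Fix $c>v(0)/\delta$ and put
\[
g^n_t:=c\,\frac{\phi(\tau_n)}{T-\tau_n}\,\one_{A_n\cap\{\tau_n<t\}}.
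\]
The $L^1$ norm of $g^n$ is at most $c\,v(0)$. By \eqref{eq.ui},
$F_{g^n}(\sigma)\to E[\phi(\sigma)]\le v(0)$ for each $\sigma\in Y$. On the other hand,
$F_{g^n}(T)\ge c\delta>v(0)$ for all $n$. This contradicts Lemma \ref{lem.simons}.

\emph{Step 2: semicontinuity.} Let $\theta_m\to\theta$ in probability and let $c>0$. Let $g^n$ be the
optional projection of the bounded process
\[
h^n_t:=cn\big(\one_{]\theta-1/n,\,\theta]}(t)-\one_{]\theta,\,\theta+1/n]}(t)\big).
\]
Its $L^1$ norm is at most $2c$, and $E\int_0^\sigma g^n_t\,dt=E\int_0^\sigma h^n_t\,dt$ for each
$\sigma\in\T_0$. Hence
\[
f_n(\sigma):=F_{g^n}(\sigma)-E\int_0^\theta g^n_t\,dt
=E[\phi(\sigma)]-c\,E\big[1\wedge(n|\sigma-\theta|)\big].
\]
If $f$ is a finite convex combination of the $f_n$, then $f(\theta_m)-E[\phi(\theta_m)]\to0$, so
$\sup f\ge\limsup_mE[\phi(\theta_m)]$. Also, by admissibility,
\[
\lim_nf_n(\sigma)=E[\phi(\sigma)]-c\,P(\sigma\ne\theta)\le E[\phi(\theta)]+E[(\phi(\sigma)-c)^+].
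\]
Lemma \ref{lem.simons} now yields
\[
\limsup_mE[\phi(\theta_m)]\le E[\phi(\theta)]+\sup_{\sigma\in\T_0}E[(\phi(\sigma)-c)^+].
\]
By Step 1, the last term tends to $0$ as $c\to\infty$. This proves 3).
\end{proof}

\begin{remark}
Bounded running rewards do not suffice in 2). With a trivial filtration, the reward
$(1+\sqrt t)\one_{\{t>0\}}$ is not right USCE. Yet, if $g$ is bounded, the continuous function
$1+\sqrt t+\int_0^tg_s\,ds$ has its maximum at some $t>0$, and this $t$ maximizes $F_g$.
\end{remark}

\appendix

\section{Case of a reward process}

Let the reward be a non negative optional process $(\phi_t)$ of class $\mathcal D$. The value function
is then aggregated by an optional strong supermartingale $(v_t)$ of class $\mathcal D$, with
$v\ge\phi$ up to evanescence. It has the Mertens decomposition
\[
v_t=M_t-K_t,
\]
where $M$ is a uniformly integrable right continuous martingale and $K$ is an integrable, predictable,
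non decreasing process with $K_0=0$. The process $K$ need not be right continuous. See El Karoui
(1981, Chapter II) and Dellacherie and Meyer (1980, Appendix I). We also use the optional section
theorem, and the fact that a random time with a predictable graph is announced by a sequence of
stopping times (Dellacherie and Meyer (1975), Chapter IV).

Since $\ell_S(\theta)=E[K_\theta-K_S]$, we have $\A_S=\{\theta\in\T_S:K_\theta=K_S\}$. For $t\ge s$,
\begin{equation}\label{eq.DK}
\phi_t-M_t\le-K_t\le-K_s.
\end{equation}
Moreover, $E[-K_S-(\phi_\theta-M_\theta)]=V(S)-E[\phi_\theta]$ can be made arbitrarily small with
$\theta\in\T_S$. This gives the identity of Davis and Karatzas (1994),
\[
\sup_{t\in[S,T]}(\phi_t-M_t)=-K_S\quad\text{a.s.}
\]
The supremum is attained exactly on the optional set
$H_S:=\{t\ge S:\ \phi_t=v_t,\ K_t=K_S\}$.

\begin{theorem}\label{thm.path}\emph{(Pathwise criterion)}
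The following assertions are equivalent.
\begin{enumerate}
\item For each $S\in\T_0$, there is an optimal stopping time for $v_S$.
\item For each $S\in\T_0$, almost surely, $\phi-M$ attains its supremum on $[S,T]$.
\item Almost surely, for all $s\in[0,T]$, $\phi-M$ attains its supremum on $[s,T]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly 3) implies 2). For $S\in\T_0$, put $r(S):=\inf\{t\ge S:K_t>K_S\}\wedge T$.

\emph{Step 1: 2) implies 1).} We check (L) and (R). By assumption, $H_S$ is almost surely non empty.
By the section theorem, there are stopping times $\tau_n$ with values in $[0,T]\cup\{\infty\}$, with
graphs in $H_S$, such that $P(\tau_n\le T)\to1$. Then
\[
E[\psi(\tau_n\wedge T)]\ge E[(M_{\tau_n}-K_S)\one_{\{\tau_n\le T\}}]
=E[(M_T-K_S)\one_{\{\tau_n\le T\}}]\longrightarrow V(S),
\]
which is (L).

Let $r'$ be equal to $r(S)$ on $\{K_{r(S)}>K_S\}$ and to $\infty$ elsewhere. Its graph is the
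predictable set $\{S<t\le r(S),\ K_t>K_S\}$. Let $(r'_n)$ announce $r'$. The times
$(r'_n\vee S)\wedge r(S)$ belong to $\A_S$ and increase to $r(S)$, so $\check\theta(S)\ge r(S)$. On
$\{\check\theta(S)=S\}$, the non empty set $H_S\subset[S,r(S)]$ is therefore equal to $\{S\}$. This is
(R), and Theorem \ref{thm.all} gives 1).

\emph{Step 2: 1) implies 3).} Below, $q$ and $q'$ are rationals in $[0,T]$. Put
\[
\gamma_q:=\inf\{t\le q:K_t=K_q\},\qquad O:=\bigcup_q\{t>q:K_t=K_q\}.
\]
The set $O$ is optional. The essential supremum of the events $\{\tau=\gamma_q\}$, $\tau\in\T_0$, is
the union of countably many of them. So there is a sequence $(T_k)$ in $\T_0$ such that
\begin{equation}\label{eq.thin}
\{\tau=\gamma_q\}\subset\bigcup_k\{\tau=T_k\}\qquad\text{for all $q$ and all }\tau\in\T_0.
\end{equation}
We add to this sequence all the times $q$ and $r(q)$. Let $W$ be the optional set obtained by removing
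from $\{\phi<v\}$ the set $O$ and the graphs of the $T_k$.

We claim that $W$ is evanescent. Otherwise, by the section theorem, some $\tau\in\T_0$ lies in $W$ on
an event $A$ of positive probability. Let $\theta$ be optimal for $v_\tau$. On $A$ we have
$\theta>\tau$ and $K_\theta=K_\tau$, so $K_q=K_\tau$ for some $q>\tau$. Then $\gamma_q\le\tau$. If
$\gamma_q<\tau$, a rational $q'\in\,]\gamma_q,\tau[$ would satisfy $K_{q'}=K_\tau$, and $\tau$ would
lie in $O$. So $\tau=\gamma_q$, and \eqref{eq.thin} contradicts the definition of $W$.

By 1), almost surely, all the sets $H_{T_k}$ are non empty. Fix a path for which this holds, for which
$W$ is empty, and for which $\phi\le v$. Let $s\in[0,T]$. By \eqref{eq.DK}, it is enough to find
$t\ge s$ with $\phi_t=v_t$ and $K_t=K_s$. If $\phi_s=v_s$, take $t=s$. If $s=T_k$ for some $k$, take
$t\in H_{T_k}$. In the remaining case $s\in O$, so $q<s\le r(q)$ for some $q$, and $s<r(q)$ because
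$r(q)$ is one of the $T_k$. Choose $q'\in\,]s,r(q)[$. Then $K_{q'}=K_s$, and we take $t\in H_{q'}$.
\end{proof}

\begin{remark}
The pathwise criterion is false for a single starting time. In Subsection \ref{sec.ex}, take
$D=\{1/n:n\ge2\}$. Then $M=1$ and almost every path of $\phi^D-M$ attains its maximum on $[0,1]$, but
there is no optimal stopping time for $v(0)$.

It is also false outside class $\mathcal D$, where one has to return to Theorem \ref{thm.all}. Let $Z$
be a positive continuous local martingale with $E[Z_T]<Z_0$, and let $\phi_t:=Z_t+t$. By localization,
$v_t=Z_t+T$, which is its own local martingale part $M$. Each path of $\phi-M$ has its maximum at
$T$. But $T$ is the only contact time, and $E[\phi_T]<v_0$.
\end{remark}

\end{document}
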